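\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dist}{dist}

\title{Splitting methods of arbitrary order without boundary corrections for parabolic PDEs with Dirichlet and oblique boundary conditions}
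\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting methods for reaction-diffusion systems suffer from order reduction under Dirichlet or oblique boundary conditions. We prove that this can be overcome, at every order, without changing the subproblems or their flows. If the time grid is graded towards both the initial and the final time, the global error at the final time has an asymptotic expansion in powers of $N^{-1/2}$, where $N$ is the number of steps. The expansion holds in the maximum norm, for general smooth nonlinearities, time dependent boundary data and merely bounded initial data. Consequently, the classical Strang splitting recovers order two, and a fixed linear combination of $2k-3$ Strang runs converges with order $k$, for any $k\ge2$. Two examples show that the grading is necessary and that half-integer powers do occur, even in the interior of the domain.
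\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq1$, be a smooth bounded domain. This paper deals with the time integration of the reaction-diffusion system
\begin{align}\label{eq:parabolic}
\partial_tu(x,t)&=Du(x,t)+f(x,u(x,t))\quad\text{in }\Omega\times(0,T],\nonumber\\
Bu(x,t)&=b(x,t)\quad\text{on }\partial\Omega\times(0,T],\nonumber\\
u(x,0)&=u_0(x)\quad\text{in }\Omega,
\end{align}
where $D$ is a second order elliptic operator, $B$ is a Dirichlet or oblique boundary operator, and $f$ is a smooth nonlinearity. A splitting method alternates between the flow $\phi^f_\tau$ of the source equation
\begin{equation}\label{eq:source}
\partial_tu=f(x,u)\quad\text{in }\Omega
\end{equation}
and the flow $\phi^D_{t',t}$, from time $t$ to time $t'$, of the diffusion equation
\begin{equation}\label{eq:diffusion}
\partial_tu=Du\quad\text{in }\Omega,\qquad Bu=b\quad\text{on }\partial\Omega.
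\end{equation}
Its appeal is that existing solvers for \eqref{eq:source} and \eqref{eq:diffusion} can be used as they are. The standard example is the Strang splitting,
\begin{equation}\label{eq:Strang}
u_{n+1}=\phi^f_{\tau_n/2}\circ\phi^D_{t_{n+1},t_n}\circ\phi^f_{\tau_n/2}(u_n),\qquad\tau_n=t_{n+1}-t_n.
\end{equation}
Its formal order is two. With constant steps and Dirichlet conditions, however, its order in the maximum norm is in general only one, and fractional orders are found in $L^p(\Omega)$, see \cite{HV03,FOS15,EO15}. The methods of high formal order with complex coefficients \cite{CCDV09,HO09} lose their order as well.

The known remedies change the flows that are composed. In \cite{EO15,EO16,BV20}, a corrector function is moved from one subproblem to the other, and in \cite{ACR19} the boundary values of the subproblems are modified. This restores order two. Bertoli, Besse and Vilmart \cite{BBV21} found that correctors can be dispensed with if $\phi^D$ is replaced in \eqref{eq:Strang} by one Crank--Nicolson step. They proved order two away from $t=0$ for $f=f(x)$, and observed that the effect disappears with other Runge--Kutta methods and with the exact flow. Beyond order two, H\"aberli \cite{Hab26} constructed corrected methods of orders three and four with complex coefficients, with a proof of order three for $f=f(x)$. Corrected methods of arbitrary order are known for the linear Schr\"odinger equation in dimension one \cite{BHV26}.

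We ask, in the spirit of \cite{BBV21}, which order can be reached with no corrector at all. The answer is that every order can be reached with the scheme \eqref{eq:Strang} itself. For an integer $m\geq1$, we use the time grid
\begin{equation}\label{eq:grid}
t_n=\Theta\Big(\frac nN\Big),\qquad\Theta(s)=K_m\int_0^s\big(\sigma(1-\sigma)\big)^{m-1}\dd\sigma,\qquad0\le n\le N,
\end{equation}
where $K_m$ is chosen so that $\Theta(1)=T$. This grid is uniform for $m=1$, and it is refined at both ends of $[0,T]$ for $m\ge2$. In the latter case we prove that, in the maximum norm,
\begin{equation}\label{eq:intro}
u_N-u(T)=N^{-2}E_4+N^{-5/2}E_5+\dots+N^{-m+1/2}E_{2m-1}+\bigo(N^{-m}\log N),
\end{equation}
with functions $E_j$ independent of $N$. Thus the classical Strang splitting has order two on the grid given by $\Theta(s)=T(10s^3-15s^4+6s^5)$, and extrapolation in $N^{-1/2}$ on a grid with $m=k+1$ gives order $k$. All steps are real and positive, and no derivative of $f$ or $b$ is evaluated. The initial value only has to be bounded, and it need not satisfy the boundary conditions. To our knowledge, neither an error expansion of this kind nor a splitting method of arbitrary proven order was available for the problem \eqref{eq:parabolic}.

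The reason behind \eqref{eq:intro} is the following. The numerical solution carries a boundary layer of width $\sqrt{\tau_n}$, whose height is of size $\tau_n$ in the Dirichlet case. This layer adapts to the current step size. The grading near $t=0$ lets it build up slowly, and the grading near $t=T$ removes it again. In between, it acts on the whole domain through the nonlinearity, and we show that this action can be expanded in powers of $N^{-1/2}$.

Blanes, Casas, Chartier and Murua \cite{BCCM13} remarked that the order reduction of splitting methods appears to be confined to a neighbourhood of the boundary, and called for a detailed study. For the Strang splitting on the grids \eqref{eq:grid} with $m\ge3$, we find that the loss of order two is indeed confined to the layer. On the other hand, the term $N^{-5/2}E_5$ is in general present in the interior.

Several ingredients come from earlier work. Global extrapolation of splitting methods was advocated in \cite{VV85}. For problems in the whole space, where only integer powers appear, extrapolated splitting methods were analysed by Descombes \cite{Des01} and, to arbitrary order for linear equations, by Gy\"ongy and Krylov \cite{GK05}. Constructing an error expansion by repeatedly removing the leading term of the local error is the approach of Hairer and Lubich \cite{HL84}. Our layers are built with the method of Vishik and Lyusternik \cite{VL57}; for interior accuracy and boundary layers of Runge--Kutta methods, see \cite{LO95,RSSZ}. The map $\Theta$ is Korobov's transformation from numerical quadrature \cite{Kor63}, and refinement near $t=0$ is a familiar way to treat rough initial data, see for instance \cite{LM21}.

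Section~\ref{sec:framework} contains the assumptions and Section~\ref{sec:method} the algorithm. In Section~\ref{sec:analysis}, we prove the error expansion (Theorem~\ref{thm:expansion}) and convergence of arbitrary order (Theorem~\ref{thm:order}). Section~\ref{sec:examples} shows that the grading and the half-integer powers cannot be avoided. Two auxiliary results are proved in the appendices. The analysis concerns the semi-discretization in time with exact flows, and it does not cover domains with corners.

\section{Analytical framework}\label{sec:framework}

The boundary $\partial\Omega$ is of class $C^\infty$ and $u$ takes values in $\R^q$, $q\ge1$. The operators $D$ and $B$ act on each component separately, with coefficients that may depend on the component. On each component,
\[
D=\sum_{i,j=1}^da_{ij}(x)\partial_{x_i}\partial_{x_j}+\sum_{i=1}^da_i(x)\partial_{x_i}+a_0(x),
\]
where the coefficients are real and smooth on $\Ob$ and $(a_{ij})$ is symmetric and uniformly positive definite. The boundary operator has the same order $\nu\in\{0,1\}$ for all components. Either $Bu=u$ ($\nu=0$), or
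\[
Bu=\sum_{i=1}^d\beta_i(x)\partial_{x_i}u+\beta_0(x)u\qquad(\nu=1),
\]
with real smooth coefficients and $(\beta_1,\dots,\beta_d)$ nowhere tangent to $\partial\Omega$. Neumann and Robin conditions are included. We assume that $f$ is smooth on $\Ob\times\R^q$, that $b$ is smooth on $\partial\Omega\times[0,T]$, and that $u_0\in X=L^\infty(\Omega)^q$. The norm of $X$ is denoted by $\|\cdot\|$. We usually omit the variable $x$, and we write $f'$ for the derivative of $f$ with respect to $u$.

Let $A$ be the restriction of $D$ to
\[
\mathcal D(A)=\Big\{v\in\bigcap_{p<\infty}W^{2,p}(\Omega)^q\ ;\ Dv\in X,\ Bv=0\text{ on }\partial\Omega\Big\}.
\]
This operator is sectorial in $X$ \cite[Section 3.1.5]{Lun95}: there are $\vartheta\in(\frac\pi2,\pi)$, $\kappa\ge0$ and $M\ge1$ such that
\begin{equation}\label{eq:sectorial}
\|(\lambda-A)^{-1}\|\le\frac M{|\lambda-\kappa|}\qquad\text{for }\lambda\neq\kappa,\ |\arg(\lambda-\kappa)|\le\vartheta.
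\end{equation}
It generates an analytic semigroup $\e^{tA}$, with $\e^{0A}=I$, which is uniformly bounded for $0\le t\le T$ and maps $X$ into $C(\Ob)^q$ for $t>0$. We do not need strong continuity on $X$ at $t=0$. If $\hat b$ is a smooth function on $\Ob\times[0,T]$ with $B\hat b=b$, the flow of \eqref{eq:diffusion} is
\[
\phi^D_{t',t}(v)=\hat b(t')+\e^{(t'-t)A}(v-\hat b(t))+\int_t^{t'}\e^{(t'-\sigma)A}(D\hat b-\partial_t\hat b)(\sigma)\dd\sigma.
\]
It is an affine map with linear part $\e^{(t'-t)A}$.

Our only assumption on the solution is that it does not blow up. That is, there is a bounded function $u:[0,T]\to X$, continuous on $(0,T]$, with $u(0)=u_0$ and
\begin{equation}\label{eq:duhamel}
u(t')=\phi^D_{t',t}(u(t))+\int_t^{t'}\e^{(t'-\sigma)A}f(u(\sigma))\dd\sigma,\qquad0\le t\le t'\le T.
\end{equation}
By parabolic regularity, $u$ is then a smooth solution of \eqref{eq:parabolic} on $\Ob\times(0,T]$.

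We write $y=y(x)=\dist(x,\partial\Omega)$. For small $y_0>0$, the nearest boundary point $x'$ and the distance $y$ are smooth coordinates on $\{y<2y_0\}$. Derivatives in $x'$ refer to a fixed finite atlas of $\partial\Omega$. We denote by $\sa(x')>0$ the coefficient of $\partial_y^2$ in $D$ at $y=0$. If $\nu=1$, we divide $B$ and $b$ by a nonvanishing function, so that $B=\partial_y+B'$ on $\partial\Omega$ with a tangential operator $B'$ of order at most one.

\section{The splitting method on a graded time grid}\label{sec:method}

We treat all consistent splitting methods with real coefficients and positive diffusion steps. Let $0=c_0<c_1<\dots<c_L=1$, and let $\omega_0,\dots,\omega_L$ be real numbers with sum one. One step of size $\tau$ from time $t$ is the map
\begin{equation}\label{eq:splitting}
\Phi_{t,\tau}=\phi^f_{\omega_L\tau}\circ\phi^D_{t+c_L\tau,\,t+c_{L-1}\tau}\circ\dots\circ\phi^f_{\omega_1\tau}\circ\phi^D_{t+c_1\tau,\,t}\circ\phi^f_{\omega_0\tau}.
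\end{equation}
The numerical solution is $u_{n+1}=\Phi_{t_n,\tau_n}(u_n)$ on the grid \eqref{eq:grid}. We write $u_n^{(N)}$ when the number of steps has to be displayed. The formal order is denoted by $r$:
\[
r=2\quad\text{if }\sum_{i=0}^L\omega_ic_i=\frac12,\qquad r=1\quad\text{otherwise}.
\]
The Lie splittings have $r=1$. The Strang splitting \eqref{eq:Strang} and its variant with the two flows interchanged have $r=2$.

Let $k\ge r$ be the desired order and let $J=2(k-r)+1$. We define weights $\gamma_1,\dots,\gamma_J$ by
\begin{equation}\label{eq:weights}
\sum_{i=1}^J\gamma_i=1,\qquad\sum_{i=1}^J\gamma_i\,i^{-j/2}=0\quad\text{for }2r\le j\le2k-1.
\end{equation}
This linear system is invertible, because a nonzero real polynomial with at most $J$ monomials has at most $J-1$ positive zeros by Descartes' rule of signs.

\begin{alg}[Splitting method of order $k$]\label{alg}
Fix an integer $m\ge k+1$.
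\begin{enumerate}
\item For $i=1,\dots,J$, apply the splitting \eqref{eq:splitting} on the grid \eqref{eq:grid} with $iN$ steps, starting from $u_0$.
\item For $0\le n\le N$, define $\hat u_n=\sum_{i=1}^J\gamma_i\,u^{(iN)}_{in}$ as the approximation at time $t_n=\Theta(n/N)$.
\end{enumerate}
\end{alg}

The runs are independent of each other, and the weights do not depend on the problem. For the Strang splitting, $k=2$ requires a single run, and $k=3$ requires three runs with $(\gamma_1,\gamma_2,\gamma_3)\approx(0.1207,-1.5724,2.4517)$.

\section{Convergence analysis for a general source term}\label{sec:analysis}

Constants may depend on the problem, on the splitting coefficients and on $m$, but never on $n$ or $N$.

\subsection{Main results}

The first theorem describes the global error at all grid points.

\begin{theorem}\label{thm:expansion}
Under the assumptions of Section~\ref{sec:framework}, apply a splitting method \eqref{eq:splitting} of formal order $r$ to the problem \eqref{eq:parabolic} on the grid \eqref{eq:grid} with $m\ge2$. There are continuous functions $E_j:\Ob\times[0,T]\to\R^q$, independent of $N$, such that for all sufficiently large $N$ the numerical solution is well defined and
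\begin{equation}\label{eq:expansion}
\Big\|u_n-u(t_n)-\sum_{j=2r}^{2m-1}N^{-j/2}E_j(t_n)-\Lambda_n\Big\|\le CN^{-m}\log N,\qquad0\le n\le N.
\end{equation}
Here $\Lambda_n$ is a boundary layer that vanishes at the final time: for every $l\ge0$,
\begin{equation}\label{eq:layer}
|\Lambda_n(x)|\le C_l\,N^{-1-\nu/2}\big(1+\sqrt N\dist(x,\partial\Omega)\big)^{-l},\qquad\Lambda_N=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:order}
Under the assumptions of Section~\ref{sec:framework}, for every $k\ge r$ and all sufficiently large $N$, Algorithm~\ref{alg} satisfies
\[
\|\hat u_N-u(T)\|_{L^\infty(\Omega)}\le CN^{-k}.
\]
Moreover, for every $\alpha<\frac12$ and all $0\le n\le N$,
\[
|\hat u_n(x)-u(x,t_n)|\le C_\alpha N^{-k}\qquad\text{if }\dist(x,\partial\Omega)\ge N^{-\alpha}.
\]
In particular, for $m\ge3$ the Strang splitting \eqref{eq:Strang} satisfies $\|u_N-u(T)\|_{L^\infty(\Omega)}\le CN^{-2}$.
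\end{theorem}

\begin{remark}
Order $k$ up to the boundary can also be obtained at all grid times $t_n\ge t_*$, for fixed $t_*>0$. For $y<N^{-1/4}$, replace $\hat u_n(x',y)$ by the polynomial in $y$ that interpolates $\hat u_n(x',\cdot)$ at the points $iN^{-1/4}$, $1\le i\le4k$. The Lebesgue constant is independent of $N$, and $u$ is smooth on $\Ob\times[t_*,T]$. The resulting error is therefore $\bigo(N^{-k})$ in the maximum norm.
\end{remark}

\subsection{Preliminaries}

Until the end of the proof of Theorem~\ref{thm:expansion}, we assume that $f(x,v)$ has compact support in $v$. This is achieved by a cutoff that does not change $f$ for $|v|\le1+\sup_t\|u(t)\|$.

\paragraph{Local scales.}
We regard $s=\Theta^{-1}(t)$ as a function of $t$ and set
\[
\rho=s(1-s),\qquad\delta=\rho\,\Theta'(s)=K_m\rho^m.
\]
Then
\begin{equation}\label{eq:delta}
\delta\,\partial_t=\rho\,\partial_s,\qquad\frac{\mathrm d\delta}{\mathrm dt}=m(1-2s),\qquad\delta\le m\min(t,T-t).
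\end{equation}
The quantity $\delta$ is the time scale on which the step size varies. We describe a step by two continuous parameters $(t,\epsilon)\in(0,T)\times(0,\epsilon_0]$, with $\epsilon_0$ small and fixed, and we put
\[
\tau=\delta(t)\,\epsilon^2,\qquad t_+=t+\tau,\qquad h=\Theta^{-1}(t_+)-s,\qquad\eta=h/\rho.
\]
The following step has size $\tau_+=\Theta(s+2h)-\Theta(s+h)$ and parameters $(t_+,\epsilon_+)$, where $\epsilon_+^2=\tau_+/\delta(t_+)$. It has the same value of $h$. With $P(s,\xi)=(1+\xi(1-s))(1-\xi s)$, the substitution $\sigma=s+\xi\rho$ in \eqref{eq:grid} gives
\begin{equation}\label{eq:scales}
\epsilon^2=\int_0^\eta P(s,\xi)^{m-1}\dd\xi,\qquad\frac{\tau_+}{\delta(t)}=\int_\eta^{2\eta}P(s,\xi)^{m-1}\dd\xi,\qquad\frac{\delta(t_+)}{\delta(t)}=P(s,\eta)^m.
\end{equation}
By the implicit function theorem, for small $\epsilon_0$ the ratios
\begin{equation}\label{eq:ratios}
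\eta/\epsilon^2,\qquad\tau_+/\tau,\qquad\delta(t_+)/\delta(t),\qquad\epsilon_+/\epsilon
\end{equation}
are smooth positive functions of $(s,\epsilon^2)\in[0,1]\times[0,\epsilon_0^2]$, equal to $1$ at $\epsilon=0$. We also take $m\epsilon_0^2\le\frac12$, so that $\delta$ varies by a bounded factor on $[t,t_+]$.

On the grid \eqref{eq:grid} we have $h=1/N$ and $\eta=\eta_n=\frac1n+\frac1{N-n}$. Hence there is an integer $n_0\ge1$, independent of $N$, such that $\epsilon_n=(\tau_n/\delta(t_n))^{1/2}$ satisfies
\begin{equation}\label{eq:n0}
\epsilon_n\le\epsilon_0,\qquad\epsilon_n^2\le C\eta_n\qquad\text{for }n_0\le n\le N-n_0.
\end{equation}

\paragraph{Expansions with boundary layers.}
Let $\cR$ be the space of smooth functions $v$ on $\Ob\times(0,T)$ for which all the functions $\delta^{k+|\alpha|/2}\partial_t^k\partial_x^\alpha v$ are bounded. Let $\cR_\partial$ be the analogous space on $\partial\Omega\times(0,T)$. Let $\cP$ be the space of \emph{profiles}, that is, of smooth functions $V(x',Y,t)$ on $\partial\Omega\times[0,\infty)\times(0,T)$ for which all the functions
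\[
\delta^{k+|\alpha|/2}(1+Y)^l\,\partial_t^k\partial_{x'}^\alpha\partial_Y^iV
\]
are bounded. These bounds are the seminorms of the three spaces. We use the same symbols for scalar, vector and matrix valued functions.

By \eqref{eq:delta}, $\delta^k\partial_t^k$ is a combination of powers of $\rho\,\partial_s$ with coefficients polynomial in $s$. Therefore $\cR$ contains the smooth functions of $(x,s)\in\Ob\times[0,1]$ and the powers $\rho^a$, $a\ge0$. It is stable under products, under composition with smooth functions, and under $\sqrt\delta\,\partial_x$. Moreover, $\delta^k\partial_t^k$ preserves $\cP$ and each of the spaces $\rho^a\cR$, $a\in\R$. The scaled boundary operator
\[
\cT v=\delta^{\nu/2}Bv|_{\partial\Omega}
\]
maps $\cR$ into $\cR_\partial$. The following lemma is proved in Appendix~\ref{app:regularity}.

\begin{lemma}\label{lem:regularity}
We have $u\in\cR$. If $0\le j<2m$ and $g\in\cR$, then the problem
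\begin{equation}\label{eq:linearized}
\partial_te=De+f'(u)e+\rho^{-j/2}g,\qquad Be=0,\qquad e(0)=0,
\end{equation}
has a mild solution $e\in\cR$, which is continuous on $\Ob\times[0,T]$ and satisfies $\partial_te-De\in\rho^{-j/2}\cR$.
\end{lemma}

Fix a smooth function $\chi$ with $\chi(y)=1$ for $y\le y_0/2$ and $\chi(y)=0$ for $y\ge y_0$. The boundary layer with profile $V\in\cP$ is
\[
[V]=\chi(y)\,V\big(x',y/\sqrt\tau,t\big).
\]
We denote by $\cE$ the space of families $v=v(t,\epsilon)\in X$ for which there are $v_j\in\cR$ and $V_j\in\cP$, $j\ge0$, such that for every $K\ge0$,
\begin{equation}\label{eq:class}
v=\sum_{j<K}\epsilon^j\big(v_j+\epsilon^\nu[V_j]\big)+\bigo(\epsilon^K).
\end{equation}
Here and below, remainders are measured in $X$, uniformly in $t\in(0,T)$. The coefficients are unique: letting $\epsilon\to0$ at fixed $x\in\Omega$ determines the $v_j$, and then letting $\epsilon\to0$ at fixed $Y=y/\sqrt\tau$ determines the $V_j$. The formal series
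\[
\reg v=\sum_{j\ge0}\epsilon^jv_j
\]
is the \emph{regular part} of $v$. For a formal series, $\bigo(\epsilon^p)$ means that the terms of degree less than $p$ vanish. We set $\cE_p=\epsilon^p\cE$. By Taylor's formula, the ratios \eqref{eq:ratios} and their real powers belong to $1+\cE_2$, and $v(t+c\tau)\in v(t)+\cE_2$ for $v\in\cR$ and $0\le c\le1$.

\begin{lemma}\label{lem:algebra}
The space $\cE$ is stable under products and under composition with smooth functions $F(x,\cdot)$. The regular part of the result is obtained by formal substitution of the regular parts.
\end{lemma}

\begin{proof}
Since $y=\epsilon\sqrt\delta\,Y$, every $v\in\cR$ satisfies, near the boundary,
\begin{equation}\label{eq:taylory}
v(x',y,t)=\sum_{i<K}\frac{\epsilon^iY^i}{i!}\big(\sqrt\delta\,\partial_y\big)^iv(x',0,t)+\bigo(\epsilon^KY^K).
\end{equation}
Hence $v[V]$ has an expansion made of layer terms only. Wherever $\chi\ne1$ we have $Y\ge c/\epsilon$, and profiles are smaller there than any power of $\epsilon$. Thus $[V][W]=[VW]+\bigo(\epsilon^K)$ for all $K$. This proves the claim for products.

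For $F(x,v)$, we apply Taylor's formula at $v_0$ if $\nu=1$, and at $v_0+[V_0]$ if $\nu=0$. In view of the claim for products, it remains to expand $F(x,v_0+[V_0])$ for an arbitrary smooth $F$. Up to $\bigo(\epsilon^K)$, it equals $F(x,v_0)+\chi G$, where
\[
G(x',y,Y,t)=F\big(x,v_0(x,t)+V_0(x',Y,t)\big)-F\big(x,v_0(x,t)\big).
\]
If $y$ and $Y$ are treated as independent variables, the functions $(\sqrt\delta\,\partial_y)^iG$ are bounded in $\cP$ uniformly in $y$. Expanding $G$ in $y$ as in \eqref{eq:taylory} therefore gives layer terms only.
\end{proof}

\paragraph{The action of the diffusion.}
Let $\Gamma=\{\lambda_0+\xi\e^{\pm i\vartheta}\ ;\ \xi\ge0\}$, oriented upwards, where $\lambda_0>0$ is so small that $\Gamma$ meets the imaginary axis between $-i$ and $i$. Then $0$ is the only zero of $1-\e^\lambda$ on or to the left of $\Gamma$. We choose $\epsilon_0$ such that $\kappa\tau\le\lambda_0/2$. By \eqref{eq:sectorial}, $(\lambda-\tau A)^{-1}$ is then uniformly bounded for $\lambda\in\Gamma$. For a continuous, exponentially decaying function $\zeta$ on $\Gamma$ with $\zeta(\bar\lambda)=\overline{\zeta(\lambda)}$, we set
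\[
I_\zeta=\frac1{2\pi i}\int_\Gamma\zeta(\lambda)(\lambda-\tau A)^{-1}\dd\lambda.
\]
For $c>0$, the Laplace inversion formula gives
\begin{equation}\label{eq:laplace}
\e^{c\tau A}=I_{\e^{c\lambda}},\qquad\int_0^c\e^{(c-\sigma)\tau A}\frac{\sigma^l}{l!}\dd\sigma=I_{\e^{c\lambda}\lambda^{-l-1}}.
\end{equation}

At the scale of the layer, the resolvent equation becomes the half-line problem
\begin{equation}\label{eq:halfline}
(\lambda-\sa\,\partial_Y^2)W=F\quad\text{for }Y>0,\qquad\partial_Y^\nu W|_{Y=0}=\sbb,
\end{equation}
for each component, with parameters $(x',t)$. For $F\in\cP$, $\sbb\in\cR_\partial$ and $\mu=\sqrt{\lambda/\sa}$, its decaying solution is
\[
W=\sbb\,(-\mu)^{-\nu}\e^{-\mu Y}+\frac1{2\sa\mu}\int_0^\infty\big(\e^{-\mu|Y-Y'|}-(-1)^\nu\e^{-\mu(Y+Y')}\big)F(Y')\dd Y'.
\]
On $\Gamma$ we have $\Re\mu\ge c>0$. It follows that $W\in\cP$, and that each seminorm of $W$ is bounded by a power of $|\lambda|$ times finitely many seminorms of $F$ and $\sbb$. Indeed, the derivatives in $x'$ and $t$ and the first derivative in $Y$ are read off from the formula, and the higher derivatives in $Y$ follow from the equation. We denote by $H$ the self-adjoint nonpositive operator $\sa\,\partial_Y^2$ in $L^2(0,\infty)$ with the boundary condition $\partial_Y^\nu W(0)=0$. Thus $W=(\lambda-H)^{-1}F$ when $\sbb=0$.

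The next result is proved in Appendix~\ref{app:resolvent}.

\begin{proposition}\label{prop:resolvent}
If $v\in\cE$ has the expansion \eqref{eq:class}, then $I_\zeta v\in\cE$ and
\[
\reg(I_\zeta v)=\sum_{k\ge0}\zeta_k(\tau D)^k\reg v,\qquad\zeta_k=\frac1{2\pi i}\int_\Gamma\frac{\zeta(\lambda)}{\lambda^{k+1}}\dd\lambda,
\]
where $\tau D=\epsilon^2\delta D$. The profile of index $0$ of $I_\zeta v$ is $\frac1{2\pi i}\int_\Gamma\zeta(\lambda)W^\lambda\dd\lambda$, where $W^\lambda$ solves \eqref{eq:halfline} with $F=V_0$ and $\sbb=-\cT v_0/\lambda$.
\end{proposition}

In particular, $\e^{c\tau A}$ preserves each $\cE_p$ and acts on regular parts as the formal series $\e^{c\tau D}$. Now let $g\in\rho^{-a}\cR$ and $0\le c\le1$. Expanding $g(t+\sigma)$ in $\sigma$ and using \eqref{eq:laplace}, we obtain
\begin{equation}\label{eq:integral}
v=\frac{\rho^a}\tau\int_0^{c\tau}\e^{(c\tau-\sigma)A}g(t+\sigma)\dd\sigma\in\cE,\qquad\reg v=\rho^a\Big(cg+\frac{c^2\tau}2(Dg+\partial_tg)\Big)+\bigo(\epsilon^4).
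\end{equation}

Suppose that a layer with profile $R$ is created at every step. Its accumulated effect should be $(I-\e^H)^{-1}R$, but this function does not decay in general. The following lemma, which is the central step of the construction, shows that the part that does not decay can be absorbed in the boundary values of a regular function.

\begin{lemma}\label{lem:cell}
For every $R\in\cP$, there are $z\in\cR$ and $W\in\cP$ such that
\[
(I-\e^{\tau A})\big(z+\epsilon^\nu[W]\big)\in\epsilon^\nu[R]+\cE_1.
\]
\end{lemma}

\begin{proof}
Define
\[
Z=-\frac1\sa\int_Y^\infty(Y'-Y)R(Y')\dd Y',\qquad z=-\big(\partial_Y^\nu Z|_{Y=0}\big)\,\chi(y)\Big(\frac y{\sqrt\delta}\Big)^\nu\e^{-y/\sqrt\delta}.
\]
Then $Z\in\cP$, $\sa\,\partial_Y^2Z=-R$, $z\in\cR$ and $\cT z=-\partial_Y^\nu Z|_{Y=0}$. We take $W=Z+V$, where
\[
V=R+\frac1{2\pi i}\int_\Gamma\frac{\e^\lambda}{1-\e^\lambda}(\lambda-H)^{-1}R\dd\lambda.
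\]
The bounds for \eqref{eq:halfline} show that $V\in\cP$. By the spectral theorem and the residue theorem, taking the pole at $\lambda=0$ into account,
\[
V=\psi(H)R,\qquad\psi(\xi)=\frac1{1-\e^\xi}+\frac1\xi.
\]
The function $\psi$ is bounded on $(-\infty,0)$, and $(1-\e^\xi)\psi(\xi)=1-\varphi_1(\xi)$ with $\varphi_1(\xi)=(\e^\xi-1)/\xi$.

We apply Proposition~\ref{prop:resolvent} to $v=z+\epsilon^\nu[W]$ with $\zeta=\e^\lambda$. The solution of \eqref{eq:halfline} with $F=Z+V$ and $\sbb=\partial_Y^\nu Z|_{Y=0}/\lambda$ is
\[
W^\lambda=\frac Z\lambda+(\lambda-H)^{-1}\Big(V-\frac R\lambda\Big).
\]
Hence the profile of index $0$ of $\e^{\tau A}v$ is $Z+\e^HV-\varphi_1(H)R$. That of $(I-\e^{\tau A})v$ is therefore $(I-\e^H)V+\varphi_1(H)R=R$. The regular coefficient of index $0$ is $z-z=0$.
\end{proof}

\subsection{Local error}

We write $\phi^f_\sigma(v)=v+\sigma\Psi(\sigma,v)$, where $\Psi(\sigma,v)=f(v)+\frac\sigma2f'(v)f(v)+\dots$ is a smooth function of $(\sigma,x,v)$. Let $U_i$ be the argument of $\phi^f_{\omega_i\tau}$ in the computation of $\Phi_{t,\tau}(v)$. Since $\phi^D$ is affine,
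\begin{align}
U_i&=\phi^D_{t+c_i\tau,t}(v)+\tau\sum_{l<i}\omega_l\,\e^{(c_i-c_l)\tau A}\Psi(\omega_l\tau,U_l),\label{eq:stages}\\
\Phi_{t,\tau}(v)&=\phi^D_{t+\tau,t}(v)+\tau\,\cG(v),\qquad\cG(v)=\sum_{i=0}^L\omega_i\,\e^{(1-c_i)\tau A}\Psi(\omega_i\tau,U_i).\label{eq:increment}
\end{align}
The map $\cG:X\to X$ is bounded and Lipschitz continuous, uniformly for $0\le t<t+\tau\le T$.

\begin{lemma}\label{lem:increment}
Let $v\in u+\cE_1$. Then $\cG(v)\in\cE$, and $\reg\cG(v)$ depends only on $\reg v$. If moreover $w\in\cE_p$, $p\ge1$, with $\reg w=\epsilon^pw_p+\bigo(\epsilon^{p+1})$, then
\[
\cG(v+w)-\cG(v)\in\cE_p,\qquad\reg\big(\cG(v+w)-\cG(v)\big)=\epsilon^pf'(u)w_p+\bigo(\epsilon^{p+1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:duhamel},
\begin{equation}\label{eq:flowv}
\phi^D_{t+c\tau,t}(v)=u(t+c\tau)+\e^{c\tau A}(v-u(t))-\int_0^{c\tau}\e^{(c\tau-\sigma)A}f(u(t+\sigma))\dd\sigma.
\end{equation}
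This family belongs to $u+\cE_1$ by Proposition~\ref{prop:resolvent} and \eqref{eq:integral}. Using also Lemma~\ref{lem:algebra}, an induction in \eqref{eq:stages} gives $U_i\in u+\cE_1$, and then $\cG(v)\in\cE$. In each of these operations, the regular part of the result is determined by the regular parts of the arguments.

When $v$ is replaced by $v+w$, the stages change by
\[
U_i'=\e^{c_i\tau A}w+\tau\sum_{l<i}\omega_l\,\e^{(c_i-c_l)\tau A}M_lU_l',\qquad M_l=\int_0^1\partial_v\Psi(\omega_l\tau,U_l+\xi U_l')\dd\xi.
\]
Since $M_l$ is a smooth function of $(x,\tau,U_l,U_l')$, it belongs to $\cE$, and $\reg M_l=f'(u)+\bigo(\epsilon)$. By induction, $U_i'\in\cE_p$ and $\reg U_i'=\epsilon^pw_p+\bigo(\epsilon^{p+1})$. The claim follows from $\cG(v+w)-\cG(v)=\sum_i\omega_i\e^{(1-c_i)\tau A}M_iU_i'$ and $\sum_i\omega_i=1$.
\end{proof}

We shall compare the numerical solution with a modified solution of the form
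\begin{equation}\label{eq:ansatz}
\tilde u(t,\epsilon)=u(t)+\sum_{j=2}^{2m-1}h^{j/2}e_j(t)+\delta\sum_{p=2}^{2m+1}\epsilon^p\big(z_p+\epsilon^\nu[W_p]\big),
\end{equation}
where $e_j$ solves a problem \eqref{eq:linearized}, $z_p\in\cR$ and $W_p\in\cP$. These functions appear in the analysis only. Note that
\begin{equation}\label{eq:hj}
h^{j/2}=\epsilon^j\rho^{j/2}(\eta/\epsilon^2)^{j/2}\in\epsilon^j\rho^{j/2}(1+\cE_2),
\end{equation}
so that $\tilde u\in u+\cE_2$. The scaled local error of $\tilde u$ is
\[
\Delta(\tilde u)=\frac1{\delta(t)}\Big(\Phi_{t,\tau}\big(\tilde u(t,\epsilon)\big)-\tilde u(t_+,\epsilon_+)\Big).
\]
We first compute it for the exact solution, and then determine the effect of each type of term in \eqref{eq:ansatz}. Let
\[
S(\lambda)=\sum_{i=0}^L\omega_i\,\e^{(1-c_i)\lambda}-\int_0^1\e^{(1-\sigma)\lambda}\dd\sigma.
\]

\begin{lemma}\label{lem:effects}
Let $\tilde u$ be of the form \eqref{eq:ansatz}.
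\begin{enumerate}
\item[(i)] We have $\Delta(u)\in\epsilon^2S(\tau A)f(u)+\cE_4\subset\cE_2$ and $\reg\Delta(u)=\bigo(\epsilon^{2r+2})$.
\item[(ii)] Let $p\ge2$ and $\ell=\epsilon^p(z+\epsilon^\nu[W])$ with $z\in\cR$ and $W\in\cP$. Then
\[
\Delta(\tilde u+\delta\ell)-\Delta(\tilde u)\in-(I-\e^{\tau A})\ell+\cE_{p+2}.
\]
The regular part of this difference is $\bigo(\epsilon^{p+2})$, and it is zero if $z=0$.
\item[(iii)] Let $2\le j<2m$, $g\in\cR$, and let $e$ solve \eqref{eq:linearized}. Then $\Delta(\tilde u+h^{j/2}e)-\Delta(\tilde u)$ belongs to $\cE_{j+2}$, and its regular part is $-\epsilon^{j+2}g+\bigo(\epsilon^{j+3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:duhamel} and \eqref{eq:increment},
\[
\Delta(u)=\epsilon^2\Big(\cG(u)-\frac1\tau\int_0^\tau\e^{(\tau-\sigma)A}f(u(t+\sigma))\dd\sigma\Big).
\]
For $v=u(t)$, formulas \eqref{eq:stages} and \eqref{eq:flowv} give $U_i\in u+\cE_2$, and hence $\Psi(\omega_i\tau,U_i)\in f(u)+\cE_2$. Replacing $f(u(t+\sigma))$ by $f(u(t))$ also changes the bracket by an element of $\cE_2$. This proves the first claim.

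Write $F=f(u(t))$ and $\bar\omega_i=\sum_{l<i}\omega_l$. All regular parts involved are series in $\epsilon^2$. We have $\reg U_i=u+\tau(c_iDu+\bar\omega_iF)+\bigo(\epsilon^4)$, and therefore
\[
\reg\cG(u)=F+\tau\sum_i\omega_i\Big((1-c_i)DF+c_if'(u)Du+\big(\bar\omega_i+\tfrac{\omega_i}2\big)f'(u)F\Big)+\bigo(\epsilon^4).
\]
Now $\sum_i\omega_i(\bar\omega_i+\frac{\omega_i}2)=\frac12$ and $\partial_tF=f'(u)(Du+F)$. Together with \eqref{eq:integral}, this yields
\[
\reg\Delta(u)=\epsilon^4\Big(\sum_i\omega_ic_i-\frac12\Big)\,\delta\big(f'(u)Du-DF\big)+\bigo(\epsilon^6),
\]
which is the second claim.

(ii) The difference equals
\[
-(I-\e^{\tau A})\ell+\Big(\ell(t,\epsilon)-\frac{\delta(t_+)}{\delta(t)}\ell(t_+,\epsilon_+)\Big)+\epsilon^2\big(\cG(\tilde u+\delta\ell)-\cG(\tilde u)\big).
\]
The last term is in $\cE_{p+2}$ by Lemma~\ref{lem:increment}. In the middle term, the layer at $(t_+,\epsilon_+)$ is $\chi(y)W(x',\e^\xi Y,t+\tau)$, where $Y=y/\sqrt\tau$ and $\xi=\frac12\log(\tau/\tau_+)\in\cE_2$. Its Taylor expansion in $\xi$ and $\tau$ has the terms
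\[
\frac{\xi^i\epsilon^{2k}}{i!\,k!}\big[(Y\partial_Y)^i\delta^k\partial_t^kW\big],\qquad i,k\ge0,
\]
with uniform remainders. In view of \eqref{eq:ratios}, the middle term is thus in $\cE_{p+2}$. The regular part of the first term is $\epsilon^p(\e^{\tau D}-I)z=\bigo(\epsilon^{p+2})$. If $z=0$, all three terms have regular part zero.

(iii) Let $G=\partial_te-De=f'(u)e+\rho^{-j/2}g\in\rho^{-j/2}\cR$. Since $Be=0$ and $h$ takes the same value at $(t,\epsilon)$ and $(t_+,\epsilon_+)$, Duhamel's formula shows that the difference equals
\[
-\epsilon^2\,\frac{h^{j/2}}\tau\int_0^\tau\e^{(\tau-\sigma)A}G(t+\sigma)\dd\sigma+\epsilon^2\big(\cG(\tilde u+h^{j/2}e)-\cG(\tilde u)\big).
\]
By \eqref{eq:integral}, \eqref{eq:hj} and Lemma~\ref{lem:increment}, both terms are in $\cE_{j+2}$. Their regular coefficients of index $j+2$ are $-\rho^{j/2}G$ and $\rho^{j/2}f'(u)e$, whose sum is $-g$.
\end{proof}

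\begin{remark}
For the Strang splitting \eqref{eq:Strang}, $S(\lambda)=\frac12(\e^\lambda+1)-(\e^\lambda-1)/\lambda$. This function becomes identically zero if $\e^\lambda$ is replaced by $(1+\frac\lambda2)/(1-\frac\lambda2)$, which is the cancellation found in \cite{BBV21}. Here the layer created by $S(\tau A)$ is present, and we follow it to all orders.
\end{remark}

\begin{proposition}\label{prop:modified}
There is a modified solution \eqref{eq:ansatz}, with $e_j=0$ for $j<2r$ and $z_p=0$ for $p<2r$, such that $\Delta(\tilde u)\in\cE_{2m+2}$.
\end{proposition}

\begin{proof}
We show by induction on $p=2r,\dots,2m+2$ that there is such a $\tilde u$ with
\begin{equation}\label{eq:induction}
\Delta(\tilde u)\in\cE_p,\qquad\reg\Delta(\tilde u)=\bigo(\epsilon^{2r+2}).
\end{equation}

\emph{The case $p=2r$.} If $r=1$, we take $\tilde u=u$ and use Lemma~\ref{lem:effects}(i). If $r=2$, then $S(0)=S'(0)=0$. The function $\zeta(\lambda)=\e^\lambda S(\lambda)/(1-\e^\lambda)$ is therefore holomorphic and exponentially decaying on and to the left of $\Gamma$, with $\zeta(0)=0$. Let
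\[
v=\big(S(\tau A)+I_\zeta\big)f(u).
\]
The product rule of the holomorphic functional calculus gives $(I-\e^{\tau A})I_\zeta=\e^{\tau A}S(\tau A)$, and hence $(I-\e^{\tau A})v=S(\tau A)f(u)$. By Proposition~\ref{prop:resolvent}, $v\in\cE$ and $\reg v=\bigo(\epsilon^2)$. Thus there are profiles $W_2$ and $W_3$ such that
\[
\ell=\epsilon^{2+\nu}[W_2]+\epsilon^{3+\nu}[W_3]\in\epsilon^2v+\cE_4.
\]
We take $\tilde u=u+\delta\ell$. Parts (i) and (ii) of Lemma~\ref{lem:effects} give $\Delta(\tilde u)\in\cE_4$ and $\reg\Delta(\tilde u)=\reg\Delta(u)=\bigo(\epsilon^6)$.

\emph{From $p$ to $p+1$, where $2r\le p\le2m+1$.} Let $g$ be the regular coefficient of index $p$ of $\Delta(\tilde u)$. If $p<2r+2$, then $g=0$. Otherwise $j=p-2$ satisfies $2r\le j<2m$, and we add $h^{j/2}e_j$ to $\tilde u$, where $e_j$ solves \eqref{eq:linearized}. By Lemma~\ref{lem:effects}(iii), this removes $g$ and preserves \eqref{eq:induction}. In both cases we now have
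\[
\Delta(\tilde u)\in\epsilon^{p+\nu}[R]+\cE_{p+1}\qquad\text{for some }R\in\cP.
\]
Let $z_p$ and $W_p$ be given by Lemma~\ref{lem:cell} for this $R$, and add $\delta\epsilon^p(z_p+\epsilon^\nu[W_p])$ to $\tilde u$. By Lemma~\ref{lem:effects}(ii), the new local error is in $\cE_{p+1}$, and its regular part has changed by $\bigo(\epsilon^{p+2})$. Since $p\ge2r$, this proves \eqref{eq:induction} for $p+1$.
\end{proof}

\subsection{Global error}

It remains to sum the local errors and to treat the first and the last $n_0$ steps, for which $\epsilon$ is not small.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $N>2n_0$ and $h=1/N$. Let $\tilde u$ be given by Proposition~\ref{prop:modified}, and set
\[
\bar u=u+\sum_jh^{j/2}e_j,\qquad\tilde u_n=\tilde u(t_n,\epsilon_n)\quad\text{for }n_0\le n\le N-n_0.
\]

\emph{The end intervals.} Let $t_l\le t_n$ both lie in $[0,t_{n_0}]$ or both in $[t_{N-n_0},T]$. These intervals have length $\bigo(h^m)$, and $\cG$ is bounded. Hence \eqref{eq:increment} gives $u_n=\phi^D_{t_n,t_l}(u_l)+\bigo(h^m)$. From \eqref{eq:duhamel}, Lemma~\ref{lem:regularity} and $\mathrm dt=K_m\rho^{m-1}\dd s$, we also get
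\[
\big\|\bar u(t_n)-\phi^D_{t_n,t_l}(\bar u(t_l))\big\|\le C\sum_{j=0}^{2m-1}h^{j/2}\int_0^{n_0h}s^{m-1-j/2}\dd s\le Ch^m.
\]
Subtracting, we obtain
\begin{equation}\label{eq:ends}
\|u_n-\bar u(t_n)\|\le C\|u_l-\bar u(t_l)\|+Ch^m.
\end{equation}
Since $\bar u(0)=u_0$, this gives $u_n=\bar u(t_n)+\bigo(h^m)$ for $n\le n_0$. Moreover, $\delta=\bigo(h^m)$ on the end intervals, so that $\tilde u_n=\bar u(t_n)+\bigo(h^m)$ for $n=n_0$ and for $n=N-n_0$.

\emph{The remaining steps.} For $n_0\le n<N-n_0$, Proposition~\ref{prop:modified} and \eqref{eq:n0} give
\[
\|\Phi_{t_n,\tau_n}(\tilde u_n)-\tilde u_{n+1}\|\le C\delta(t_n)\,\eta_n^{m+1}=CK_m\,h^m\Big(\frac1n+\frac1{N-n}\Big).
\]
The sum of these bounds is $\bigo(h^m\log N)$. By \eqref{eq:increment}, the difference $w_n=u_n-\tilde u_n$ satisfies
\[
w_{n+1}=\e^{\tau_nA}w_n+\tau_n\big(\cG(u_n)-\cG(\tilde u_n)\big)+\big(\Phi_{t_n,\tau_n}(\tilde u_n)-\tilde u_{n+1}\big).
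\]
We solve this recursion, and use the boundedness of the semigroup and the Lipschitz continuity of $\cG$, to find
\[
\|w_n\|\le Ch^m\log N+C\sum_{l=n_0}^{n-1}\tau_l\|w_l\|.
\]
The discrete Gronwall lemma yields $\|w_n\|\le Ch^m\log N$ for $n_0\le n\le N-n_0$. By \eqref{eq:ends} with $l=N-n_0$, we then have $u_n=\bar u(t_n)+\bigo(h^m\log N)$ for $n\ge N-n_0$.

\emph{The form of the expansion.} By \eqref{eq:scales}, $\epsilon^2/\eta$ is a polynomial in $(s,\eta)$ that equals $1$ at $\eta=0$. We expand its powers in $\eta=h/\rho$ and use $\delta\eta^m=K_mh^m$. This gives functions $\hat z_j\in\cR$ such that
\[
\delta\sum_{p=2r}^{2m+1}\epsilon^pz_p=\sum_{j=2r}^{2m-1}h^{j/2}\rho^{m-j/2}\hat z_j+\bigo(h^m).
\]
We define $E_j=e_j+\rho^{m-j/2}\hat z_j$, which extends continuously to $\Ob\times[0,T]$. We define $\Lambda_n$ as the value of $\delta\sum_{p\ge2}\epsilon^{p+\nu}[W_p]$ at $(t_n,\epsilon_n)$ if $n_0\le n\le N-n_0$, and as zero otherwise. On the end intervals we have $h^{j/2}\rho^{m-j/2}=\bigo(h^m)$. Hence \eqref{eq:expansion} holds for all $n$. The bound \eqref{eq:layer} follows from the decay of the profiles, from $\tau_n\le Ch$, and from
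\[
\delta\,\epsilon_n^{2+\nu}\le C\rho^{m-1-\nu/2}h^{1+\nu/2}\le Ch^{1+\nu/2}.
\]

\emph{Removal of the cutoff.} We have shown in particular that $\|u_n-u(t_n)\|\le Ch$ for all $n$. By \eqref{eq:stages} and \eqref{eq:flowv}, the stages of step $n$, and the trajectories of \eqref{eq:source} that start from them, stay within $Ch$ of the values $u(t_n+c_i\tau_n)$. For large $N$, the scheme therefore never meets the region where $f$ was modified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The grid with $iN$ steps reaches the time $t_n=\Theta(n/N)$ after $in$ steps. We apply Theorem~\ref{thm:expansion} to each run and form the linear combination. By \eqref{eq:weights}, the terms with $j\le2k-1$ cancel. The terms with $j\ge2k$ and the remainders are $\bigo(N^{-k})$, because $m\ge k+1$. The layers vanish at the final time. At the other times, \eqref{eq:layer} with $l(\frac12-\alpha)\ge k$ shows that they are $\bigo(N^{-k})$ wherever $\dist(x,\partial\Omega)\ge N^{-\alpha}$.
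\end{proof}

\section{Two examples}\label{sec:examples}

In this section $\Omega=(0,\pi)$, the boundary conditions are homogeneous Dirichlet conditions, and $h=1/N$.

\subsection{Solution independent source term}

The first example shows that the grid \eqref{eq:grid} does not permit an order greater than $m$, whatever the splitting method and the extrapolation weights. On a uniform grid, the order in the maximum norm is therefore at most one. It also follows that the remainder in \eqref{eq:expansion} is optimal up to the logarithm.

\begin{proposition}\label{prop:barrier}
Consider $\partial_tu=\partial_{xx}u+1$ with $u_0=0$. For every splitting method \eqref{eq:splitting}, every $m\ge1$ and all real numbers $\gamma_1,\dots,\gamma_J$,
\[
\liminf_{N\to\infty}N^m\Big\|\sum_{i=1}^J\gamma_i\,u^{(iN)}_{iN}-u(T)\Big\|>0.
\]
\end{proposition}

\begin{proof}
We have $u(T)=\int_0^T\e^{\sigma A}1\dd\sigma$ and $u_N^{(N)}=\sum_{n,i}\omega_i\tau_n\e^{(T-t_n-c_i\tau_n)A}1$. The error of the linear combination can thus be written as
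\[
R_N=h^m\int\e^{h^m\sigma A}1\dd\mu_N(\sigma),
\]
where $\mu_N$ is an atomic measure minus the Lebesgue measure on $[0,Th^{-m}]$. Since $T-t_n$ is comparable to $(1-nh)^m$, we have $|\mu_N|([0,\sigma])\le C(1+\sigma)$. For fixed $n$, we also have $h^{-m}(T-t_{N-n})\to K_mn^m/m$. Therefore $\mu_N$ converges vaguely to a measure $\mu$, which is an atomic measure minus the Lebesgue measure on $[0,\infty)$. In particular, $\mu\ne0$.

Let $\mathcal L_\sigma(v)=-(\partial_x^3\e^{\sigma A}v)(0)$. Representing $\e^{\sigma A}v$ as the convolution of the odd periodic extension of $v$ with the Gaussian kernel, we find
\[
|\mathcal L_\sigma(v)|\le C\sigma^{-3/2}\|v\|,\qquad\lim_{\sigma\to0}\sigma^{3/2}\mathcal L_\sigma(1)=\frac1{2\sqrt\pi}.
\]
Hence, for every $\xi>0$,
\[
C\xi^{-3/2}h^{-m}\|R_N\|\ge h^{m/2}|\mathcal L_{\xi h^m}(R_N)|=\Big|\int h^{3m/2}\mathcal L_{h^m(\xi+\sigma)}(1)\dd\mu_N(\sigma)\Big|.
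\]
The bound on $|\mu_N|$ makes the tails of the last integral uniformly small. The integral therefore converges to
\[
\frac1{2\sqrt\pi}\int(\xi+\sigma)^{-3/2}\dd\mu(\sigma)=\frac1\pi\int_0^\infty\e^{-\lambda\xi}\lambda^{1/2}\Big(\int\e^{-\lambda\sigma}\dd\mu(\sigma)\Big)\dd\lambda.
\]
By the injectivity of the Laplace transform, used twice, this limit is nonzero for some $\xi>0$.
\end{proof}

\subsection{Solution dependent source term}

The second example shows that the boundary layer acts on the interior at order $N^{-5/2}$. We consider the system for $u=(v,w)$ given by
\begin{equation}\label{eq:example}
\partial_tv=\partial_{xx}v+1,\qquad\partial_tw=(\partial_{xx}+1)w+v\sin x,\qquad v_0=\tfrac12x(\pi-x),\quad w_0=0,
\end{equation}
with $D=(\partial_{xx},\partial_{xx}+1)$ and $f=(1,v\sin x)$.

\begin{proposition}\label{prop:half}
For the Strang splitting \eqref{eq:Strang} applied to \eqref{eq:example} with any $m\ge3$, the coefficient $E_5(T)$ of Theorem~\ref{thm:expansion} is not zero.
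\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(0,\pi)$ and let $\mathcal J_N=\langle w_N-w(T),\sin\rangle$. The exact component $v=v_0$ is stationary, and the diffusion flow preserves $\langle w,\sin\rangle$. The two source steps add $(\frac{\tau_n}2v_n+\frac{\tau_n^2}8)\sin x$ and $(\frac{\tau_n}2v_{n+1}-\frac{\tau_n^2}8)\sin x$ to $w$. Hence
\[
\mathcal J_N=\sum_{n<N}\frac{\tau_n}2\big\langle(v_n-v_0)+(v_{n+1}-v_0),\sin^2\big\rangle.
\]
Solving the recursion for each Fourier mode gives $v_n-v_0=\sum_{l\text{ odd}}\frac4{\pi l}\alpha_n(l^2)\sin lx$, where
\[
\alpha_n(\lambda)=\sum_{k<n}\tau_k\,g(\lambda\tau_k)\int_{t_k}^{t_{k+1}}\lambda\e^{-\lambda(t_n-\sigma)}\dd\sigma,\qquad g(\xi)=\frac12\coth\frac\xi2-\frac1\xi.
\]
Since $\langle\sin lx,\sin^2x\rangle=-4/(l(l^2-4))$ for odd $l$,
\[
\mathcal J_N=-\frac{16}\pi\sum_{l\text{ odd}}\frac{Q_N(l^2)}{l^2(l^2-4)},\qquad Q_N(\lambda)=\sum_{n<N}\frac{\tau_n}2\big(\alpha_n(\lambda)+\alpha_{n+1}(\lambda)\big).
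\]

Put $\theta(t)=\Theta'(s)$. The function $\theta^2$ is Lipschitz continuous in $t$ and vanishes at $t=0$. Moreover, $\tau_n^2=h^2\theta(t)^2+\bigo(h^3)$ for $t\in[t_n,t_{n+1}]$. The functions
\[
\theta_\lambda(t)=\int_0^t\lambda\e^{-\lambda(t-\sigma)}\theta(\sigma)^2\dd\sigma,\qquad\lambda\ge1,
\]
are thus Lipschitz continuous uniformly in $\lambda$, and $\mathcal I_\lambda=\int_0^T\theta_\lambda\dd t$ lies between two positive constants. We have $0\le g(\xi)\le\min(\frac\xi{12},\frac12)$ and $g(\xi)=\frac\xi{12}+\bigo(\xi^3)$. Consequently,
\[
0\le\alpha_n(\lambda)\le\min\Big(Ch,\ \frac{\lambda h^2}{12}\big(\theta_\lambda(t_n)+Ch\big)\Big),
\]
and $\alpha_n(\lambda)=\frac{\lambda h^2}{12}\theta_\lambda(t_n)+\bigo(h^3)$ for fixed $\lambda$. The difference $R_N(\lambda)=\frac{\lambda h^2}{12}\mathcal I_\lambda-Q_N(\lambda)$ therefore has the following properties:
\begin{enumerate}
\item[(a)] $-C\lambda h^3\le R_N(\lambda)\le C\lambda h^2$ for all $\lambda\ge1$;
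\item[(b)] $R_N(\lambda)\ge c\lambda h^2-Ch$ for all $\lambda\ge1$, with $c>0$;
\item[(c)] $R_N(\lambda)=\bigo(h^3)$ for each fixed $\lambda$.
\end{enumerate}
With a constant $a$ independent of $N$, we can write
\[
\mathcal J_N=ah^2+\frac{16}\pi\sum_{l\text{ odd}}\frac{R_N(l^2)}{l^2(l^2-4)}.
\]
By (a), (c) and dominated convergence, the sum is $o(h^2)$. Thus $a$ is the coefficient of $h^2$ in the expansion of $\mathcal J_N$ given by Theorem~\ref{thm:expansion}. By (b), the terms with $l^2\ge2C/(ch)$ contribute at least $c'h^{5/2}$, with $c'>0$. The other terms contribute at least $-C'h^3$, by (a) for $l\ge3$ and by (c) for $l=1$. The coefficient of $h^{5/2}$ in the expansion of $\mathcal J_N$ is therefore positive.
\end{proof}

Since $E_5(T)$ is continuous, it is nonzero at interior points. At such points, the usual Richardson combination $\frac43u^{(2N)}_{2N}-\frac13u^{(N)}_N$, which has order four for ordinary differential equations, converges with order exactly $5/2$. The conditions with odd $j$ in \eqref{eq:weights} cannot be omitted.

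\appendix

\section{The boundary layer expansion of the resolvent}\label{app:resolvent}

We prove Proposition~\ref{prop:resolvent} by the construction of Vishik and Lyusternik \cite{VL57}, keeping track of the dependence on $\lambda$ and $t$.

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
The operators $I_\zeta$ are linear, uniformly bounded, and act componentwise. It therefore suffices to treat a scalar family $v=v_0+\epsilon^\nu[V_0]$.

On functions of $(x',Y)$ we have $\sqrt\tau\,\partial_y=\partial_Y$ and $\sqrt\tau\,\partial_{x'}=\epsilon\sqrt\delta\,\partial_{x'}$. We write $D$ in the coordinates $(x',y)$ and expand its coefficients in $y=\epsilon\sqrt\delta\,Y$. Terms in which $\chi$ is differentiated are smaller than any power of $\epsilon$. This gives continuous linear maps $L_i:\cP\to\cP$ such that, for all $W\in\cP$ and $K\ge1$,
\begin{equation}\label{eq:Dlayer}
\tau D[W]=[\sa\,\partial_Y^2W]+\sum_{1\le i<K}\epsilon^i[L_iW]+\bigo(\epsilon^K).
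\end{equation}
The remainder is controlled by finitely many seminorms of $W$. On the boundary we have the exact identity
\begin{equation}\label{eq:Blayer}
\cT\big(\epsilon^\nu[W]\big)=\big(\partial_Y^\nu W+\epsilon\sqrt\delta\,B'W\big)\big|_{Y=0},
\end{equation}
with the convention $B'=0$ for $\nu=0$.

Let $\lambda\in\Gamma$. We define $w_{2k}=\lambda^{-k-1}(\delta D)^kv_0\in\cR$ and $w_{2k+1}=0$. Starting from $W_{-1}=0$, we define $W_j$ recursively as the solution of \eqref{eq:halfline} with
\[
F=\begin{cases}V_0,&j=0,\\ \sum_{i=1}^jL_iW_{j-i},&j\ge1,\end{cases}\qquad\sbb=-\cT w_j-\sqrt\delta\,B'W_{j-1}|_{Y=0}.
\]
Each seminorm of $w_j\in\cR$ and of $W_j\in\cP$ grows at most polynomially in $|\lambda|$. For $K\ge1$, let
\[
w^K=\sum_{j<K}\epsilon^j\big(w_j+\epsilon^\nu[W_j]\big)-\epsilon^{K+1}\Big[\big(\sqrt\delta\,B'W_{K-1}|_{Y=0}\big)\,Y\e^{-Y}\Big].
\]
The last term is present only for $\nu=1$, and its profile vanishes at $Y=0$. By \eqref{eq:Blayer}, $\cT w^K=0$, so that $w^K\in\mathcal D(A)$. By \eqref{eq:Dlayer}, there is a constant $C_K$ such that
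\[
\|(\lambda-\tau A)w^K-v\|\le C_K\,\epsilon^K(1+|\lambda|)^{C_K}.
\]
Since $(\lambda-\tau A)^{-1}$ is uniformly bounded on $\Gamma$, a bound of the same form holds for $w^K-(\lambda-\tau A)^{-1}v$. We multiply by $\zeta(\lambda)/(2\pi i)$ and integrate over $\Gamma$. The exponential decay of $\zeta$ absorbs all powers of $|\lambda|$. Hence $I_\zeta v\in\cE$, with coefficients $\frac1{2\pi i}\int_\Gamma\zeta w_j\dd\lambda\in\cR$ and profiles $\frac1{2\pi i}\int_\Gamma\zeta W_j\dd\lambda\in\cP$. Since $w_0=v_0/\lambda$, these are the stated formulas.
\end{proof}

\section{Scaled parabolic estimates}\label{app:regularity}

We use the classical local estimates up to the boundary for Dirichlet and oblique problems, see \cite[Chapter IV]{LSU68} and \cite[Chapters IV and VII]{Lie96}. Let
\[
Q_a=\{(x,t)\ ;\ x\in\Omega,\ |x-x_0|<a,\ t_0-a^2<t<t_0\},
\]
and let $w$ be smooth on $\overline{Q_a}$ with $Bw=0$ for $x\in\partial\Omega$. For $a'<a$, $1<p<\infty$ and noninteger $l>0$,
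\begin{align}
\|w\|_{W^{2,1}_p(Q_{a'})}&\le C\big(\|\partial_tw-Dw\|_{L^p(Q_a)}+\|w\|_{L^\infty(Q_a)}\big),\label{eq:Lp}\\
\|w\|_{C^{l+2,\,l/2+1}(Q_{a'})}&\le C\big(\|\partial_tw-Dw\|_{C^{l,\,l/2}(Q_a)}+\|w\|_{L^\infty(Q_a)}\big).\label{eq:Schauder}
\end{align}
The constants depend only on $d$, $a$, $a'$, $p$, $l$, on the constants of ellipticity and obliqueness, and on bounds for finitely many derivatives of the coefficients and of the local charts of the boundary.

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
We first prove the following statement. Suppose that $w$ is bounded and smooth on $\Ob\times(0,T)$, and that
\begin{equation}\label{eq:scaledpde}
\partial_tw=Dw+\delta^{-1}F(x,w,G),\qquad Bw=0,
\end{equation}
where $F$ is smooth and $G\in\cR$ is vector valued. Then $w\in\cR$.

Fix $(x_0,t_0)$, let $\delta_0=\delta(t_0)$, and use the variables $(x-x_0)/\sqrt{\delta_0}$ and $(t-t_0)/\delta_0$. On the rescaled cylinder of radius $(2m)^{-1/2}$, we have $t>0$ and $\frac12\le\delta/\delta_0\le\frac32$ by \eqref{eq:delta}. The coefficients of $\delta_0D$ and $\delta_0^{\nu/2}B$, the charts of the boundary, and the functions $\delta_0/\delta$ and $G$ have derivatives of all orders that are bounded independently of $(x_0,t_0)$. Ellipticity and obliqueness are unchanged.

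The source term of the rescaled equation is bounded. Hence \eqref{eq:Lp} with large $p$, applied to each component, gives a uniform H\"older bound for $w$ on a smaller cylinder. The source term is then H\"older continuous, and repeated use of \eqref{eq:Schauder} on shrinking cylinders bounds every derivative of $w$ at $(x_0,t_0)$. In the original variables, this means that $w\in\cR$.

The function $w=u-\hat b$ satisfies an equation of the form \eqref{eq:scaledpde}. Hence $u\in\cR$ and $f'(u)\in\cR$. The source term of \eqref{eq:linearized} is integrable in time with values in $X$, because
\[
\int_0^T\rho^{-j/2}\dd t=K_m\int_0^1\rho^{m-1-j/2}\dd s<\infty\qquad\text{for }j<2m.
\]
The linear Volterra equation
\[
e(t)=\int_0^t\e^{(t-\sigma)A}\big(f'(u)e+\rho^{-j/2}g\big)(\sigma)\dd\sigma
\]
thus has a unique solution that is continuous on $\Ob\times[0,T]$. By parabolic regularity, it is smooth for $0<t<T$. Since $\delta f'(u)$ and $\delta\rho^{-j/2}g$ belong to $\cR$, it satisfies an equation of the form \eqref{eq:scaledpde}. Therefore $e\in\cR$, and $\partial_te-De=f'(u)e+\rho^{-j/2}g\in\rho^{-j/2}\cR$.
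\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACR19} I.~Alonso-Mallo, B.~Cano, and N.~Reguera. Avoiding order reduction when integrating reaction-diffusion boundary value problems with exponential splitting methods. \emph{J. Comput. Appl. Math.}, 357:228--250, 2019.

\bibitem{BHV26} J.~Bernier, R.~H\"aberli, and G.~Vilmart. Arbitrary high order splitting methods for linear Schr\"odinger equations with non-trivial compatibility conditions. arXiv:2607.04835, 2026.

\bibitem{BBV21} G.~Bertoli, C.~Besse, and G.~Vilmart. Superconvergence of the Strang splitting when using the Crank-Nicolson scheme for parabolic PDEs with Dirichlet and oblique boundary conditions. \emph{Math. Comp.}, 90, 2021. arXiv:2011.05178.

\bibitem{BV20} G.~Bertoli and G.~Vilmart. Strang splitting method for semilinear parabolic problems with inhomogeneous boundary conditions: a correction based on the flow of the nonlinearity. \emph{SIAM J. Sci. Comput.}, 42:A1913--A1934, 2020.

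\bibitem{BCCM13} S.~Blanes, F.~Casas, P.~Chartier, and A.~Murua. Optimized high-order splitting methods for some classes of parabolic equations. \emph{Math. Comp.}, 82:1559--1576, 2013.

\bibitem{CCDV09} F.~Castella, P.~Chartier, S.~Descombes, and G.~Vilmart. Splitting methods with complex times for parabolic equations. \emph{BIT}, 49:487--508, 2009.

\bibitem{Des01} S.~Descombes. Convergence of a splitting method of high order for reaction-diffusion systems. \emph{Math. Comp.}, 70:1481--1501, 2001.

\bibitem{EO15} L.~Einkemmer and A.~Ostermann. Overcoming order reduction in diffusion-reaction splitting. Part 1: Dirichlet boundary conditions. \emph{SIAM J. Sci. Comput.}, 37:A1577--A1592, 2015.

\bibitem{EO16} L.~Einkemmer and A.~Ostermann. Overcoming order reduction in diffusion-reaction splitting. Part 2: Oblique boundary conditions. \emph{SIAM J. Sci. Comput.}, 38:A3741--A3757, 2016.

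\bibitem{FOS15} E.~Faou, A.~Ostermann, and K.~Schratz. Analysis of exponential splitting methods for inhomogeneous parabolic equations. \emph{IMA J. Numer. Anal.}, 35:161--178, 2015.

\bibitem{GK05} I.~Gy\"ongy and N.~Krylov. An accelerated splitting-up method for parabolic equations. \emph{SIAM J. Math. Anal.}, 37:1070--1097, 2005.

\bibitem{Hab26} R.~H\"aberli. Overcoming the order barrier two in splitting methods when applied to semilinear parabolic problems with non-periodic boundary conditions. \emph{SMAI J. Comput. Math.}, 12:269--288, 2026.

\bibitem{HL84} E.~Hairer and C.~Lubich. Asymptotic expansions of the global error of fixed-stepsize methods. \emph{Numer. Math.}, 45:345--360, 1984.

\bibitem{HO09} E.~Hansen and A.~Ostermann. High order splitting methods for analytic semigroups exist. \emph{BIT}, 49:527--542, 2009.

\bibitem{HV03} W.~Hundsdorfer and J.~G. Verwer. \emph{Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations}. Springer, Berlin, 2003.

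\bibitem{Kor63} N.~M. Korobov. \emph{Number-Theoretic Methods in Approximate Analysis} (in Russian). Fizmatgiz, Moscow, 1963.

\bibitem{LSU68} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, Providence, 1968.

\bibitem{LM21} B.~Li and S.~Ma. A high-order exponential integrator for nonlinear parabolic equations with nonsmooth initial data. arXiv:2011.07709, 2020.

\bibitem{Lie96} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, River Edge, 1996.

\bibitem{LO95} C.~Lubich and A.~Ostermann. Interior estimates for time discretizations of parabolic equations. \emph{Appl. Numer. Math.}, 18:241--251, 1995.

\bibitem{Lun95} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, Basel, 1995.

\bibitem{RSSZ} R.~R. Rosales, B.~Seibold, D.~Shirokoff, and D.~Zhou. Spatial manifestations of order reduction in Runge-Kutta methods for initial boundary value problems. arXiv:1712.00897, 2017.

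\bibitem{VV85} J.~G. Verwer and H.~B. de~Vries. Global extrapolation of a first order splitting method. \emph{SIAM J. Sci. Statist. Comput.}, 6:771--780, 1985.

\bibitem{VL57} M.~I. Vishik and L.~A. Lyusternik. Regular degeneration and boundary layer for linear differential equations with small parameter (in Russian). \emph{Uspekhi Mat. Nauk}, 12(5):3--122, 1957.

\end{thebibliography}
\end{document}
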